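\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\HPC}{\mathsf{HPC}}
\newcommand{\treg}{\Theta_{\mathsf{reg}}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
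\newcommand{\bL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[Hulls of a minimal Nairian model]{Hulls of a minimal Nairian model and the failure of square at all uncountable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming Hod Pair Capturing, Blue, Larson and Sargsyan showed that a minimal Nairian model has a forcing extension satisfying ZFC in which $\square(\gamma)$ fails whenever $\cf(\gamma)>\omega_1$ and every uncountable regular cardinal is $\omega$-strongly measurable in HOD. We give a short proof of their theorem, in which
\begin{enumerate}
\item the forcing is an iteration of collapses, so that neither $\bP_{\max}$ nor closure of the Nairian model under uncountable sequences is needed, and
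\item the required reflection comes from one Skolem hull taken inside a hod mouse.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cH$ be the HOD of a model of determinacy. The models $L_\xi(\cH,\bigcup_{b<\xi}b^\omega)$ were studied in \cite{BLS25}, where this one is called the \emph{Nairian model at $\xi$}. We abbreviate ``$\mathsf{AD}_\bR$ holds and $\Theta$ is regular'' by $\treg$, and call the members of the Solovay sequence \emph{Solovay cardinals}.

\begin{definition}[{\cite[Definition 1.1]{BLS26}}]\label{def:min}
Under $\ZF+\treg+V=L(\pow(\bR))$, the Nairian model $N$ at $\xi$ is \textbf{minimal} if
\begin{enumerate}
\item $N\models\ZF$,
\item $\theta=\Theta^N$ is a Solovay cardinal below $\Theta$,
\item with $\delta$ the next Solovay cardinal, $\xi$ is in HOD an inaccessible limit of ${<}\delta$-strong cardinals, and
\item in HOD, no inaccessible below $\xi$ is a limit of ${<}\xi$-strong cardinals.
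\end{enumerate}
\end{definition}

Our subject is the main theorem of \cite{BLS26}.

\begin{theorem}[Blue--Larson--Sargsyan]\label{thm:main}
Assume $\ZF+\treg+V=L(\pow(\bR))+\HPC$. Every minimal Nairian model $N$ has a class forcing extension in which
\begin{enumerate}
\item $\ZFC$ holds,
\item $\square(\gamma)$ fails for every ordinal $\gamma$ with $\cf(\gamma)>\omega_1$, and
\item every uncountable regular cardinal is $\omega$-strongly measurable in $\HOD$.
\end{enumerate}
\end{theorem}

Here $\HPC$ is Steel's Hod Pair Capturing \cite{St23}. It is not displayed in \cite[Theorem 1.2]{BLS26}, but the proof there assumes it, as the introduction to that paper explains.

We derive Theorem \ref{thm:main} from three properties of $N$. Write $A\lesssim B$ if $A$ is empty or a surjective image of $B$, and put $N_b=V_b^N$.

\begin{definition}[in $N$]
An ordinal $\eta$ \textbf{reflects} a set $A$ if $A\lesssim\eta^\omega$ and, for every limit $b>\eta+\omega$ and every $a\in N_b$, there is $X\prec N_b$ such that
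\[
\eta^\omega\cup\{a\}\subseteq X,\qquad X\lesssim\eta^\omega,\qquad X^A\cap N_b\subseteq X .
\]
\end{definition}

\begin{theorem}\label{thm:summary}
Under the hypotheses of Theorem \ref{thm:main}, the following hold.
\begin{enumerate}
\item Let $b>\theta$ have uncountable cofinality and let $a\in N_b$. In $N$ there is $X\prec N_b$ with $a\in X$, $X\lesssim\bR$ and $X^\omega\subseteq X$, whose transitive collapse $\bar N$ has the following property. A subset of an element of $\bar N$ belongs to $\bar N$ whenever it is ordinal definable in $V$ from finitely many elements of $\bar N$.
\item In $N$, $\theta$ reflects $\omega$, and every set is reflected by some ordinal.
\item If $\gamma$ is regular and uncountable in $N$ and $A\in\pow(\gamma)\cap\HOD$, then $N$ has a club $D\subseteq\gamma$ whose points of cofinality $\omega$ lie either all inside $A$ or all outside $A$.
\end{enumerate}
\end{theorem}

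Failures of square follow from PFA \cite{To84} and have been the main source of lower bounds for its consistency strength. Steel \cite{St05} and Zeman \cite{Ze17} expected the failure of $\square_\kappa$ at a singular strong limit $\kappa$ to require at least a superstrong cardinal. Minimal Nairian models exist under hypotheses weaker than a Woodin limit of Woodin cardinals (see \cite{BLS25,BLS26}), so Theorem \ref{thm:main} refutes this expectation. It also shows that ZFC does not prove Woodin's HOD Hypothesis. Before it, Ben-Neria and Hayut \cite{BH23} had made all successors of regular cardinals $\omega$-strongly measurable in HOD. Since then, Goldberg and Sargsyan \cite{GS26} have analyzed the measures of Nairian models, and Mohammadpour and Sargsyan \cite{MS26} have used the machinery of \cite{BLS26} to force GCH together with dense ideals.

Several ideas below come from \cite{BLS26}: iteration sets, the embeddings attached to them, the induction on strong cardinals that proves their uniqueness, the use of a chain of hulls to obtain closure, and the closure points that give Theorem \ref{thm:summary}(3). We prove everything we need about them, and no lemma of that paper is used. The proof is shorter for four reasons.
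\begin{enumerate}
\item The embeddings are elementary because a hod mouse and a hull of it compute Nairian models by the same formula (Lemma \ref{lem:local}). This replaces \cite[\S\S10--11]{BLS26} and the bounding theorem \cite[Theorem 11.1]{BLS25} on which those sections rest.
\item Our hulls form a directed family because later ones contain earlier ones as elements. This replaces the directed systems of \cite[\S\S15--17]{BLS26}.
\item We start with a Levy collapse and thread coherent sequences by lifting an embedding. This replaces $\bP_{\max}$ and the closure theorems of \cite[\S14]{BLS26}.
\item The forcing needs no information about the cardinal structure of $N$.
\end{enumerate}
Our extension satisfies CH. We do not recover the further results of \cite{BLS26}, such as $\mathsf{MM}^{++}(\mathfrak c)$ and $\neg\square(\gamma,\omega)$ in their extension or the closure of $N$ under ${<}\theta$-sequences.

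\subsection{Problems}

\begin{question}
Does $\square(\gamma,\omega)$ fail in our extension whenever $\cf(\gamma)>\omega_1$?
\end{question}

\begin{question}
Clause (4) of Definition \ref{def:min} enters the main argument only through Lemma \ref{lem:split}. Does Theorem \ref{thm:summary} hold without it?
\end{question}

\subsection{Reader's guide}

Let $\bL$ be the countable support product of the posets $\Coll(\omega_1,y^\omega)$ for $\omega\le y<\theta$. Part 1 deduces the following from Theorem \ref{thm:summary}(2).

\begin{theorem}\label{thm:forcing}
There is a homogeneous class iteration $\bP=\bigcup_\alpha\bP_\alpha$, definable over $N$, with $\bP_1=\bL$, that forces $\ZFC$ and adds no $\omega$-sequences of ordinals. If $g\subseteq\bL$ is generic, then in $N[g]$ each quotient $\bP_\alpha/g$ is ${<}\omega_2$-directed closed and adds no $\omega_1$-sequences of ordinals.
\end{theorem}

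Sections \ref{sec:square} and \ref{sec:osm} show that $\bP$ forces clauses (2) and (3) of Theorem \ref{thm:main}. Part 2 proves Theorem \ref{thm:summary}; only this part uses hod mice. Generic filters are taken in an extension of $V$ where $N$ is countable.

\section{Threading coherent sequences}\label{sec:square}

A \emph{coherent sequence} on $\gamma$ assigns to each limit $\tau<\gamma$ a club $C_\tau\subseteq\tau$, with $C_{\tau'}=C_\tau\cap\tau'$ for each limit point $\tau'$ of $C_\tau$. A \emph{thread} is a club $T\subseteq\gamma$ with $T\cap\tau=C_\tau$ for each limit point $\tau<\gamma$ of $T$. The principle $\square(\gamma)$ says that some coherent sequence on $\gamma$ has no thread. If $\cf(\gamma)>\omega$, there is at most one thread.

The argument below is the usual one for the Levy collapse of a large cardinal (see \cite{Ve86}). The use of ordinal definability to pull the thread into a smaller model goes back to \cite{CLSSSZ}.

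\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Otherwise there are $\alpha\ge1$ and $p\in\bP_\alpha$ forcing that $\cf(\gamma)>\omega_1$ and that a $\bP_\alpha$-name $\dot C$ is a coherent sequence on $\gamma$ without a thread. Take $N_b$ sufficiently elementary in $N$, with $\cf(b)>\omega$. Let $X\prec N_b$ be given by Theorem \ref{thm:summary}(1) and contain these objects. Let $\sigma:\bar N\to N_b$ be the uncollapse, and write bars for preimages. Since $\bR\subseteq X\lesssim\bR$, the set $X\cap\theta$ is an ordinal $\bar\theta<\theta$. Thus $\bar\bL=\bL\restriction\bar\theta$, and $\sigma$ is the identity on it. Put $\bL'=\bL\restriction[\bar\theta,\theta)$.

Let $\bar g\subseteq\bar\bL$ be $N$-generic and contain $\bar p(0)$. In $N[\bar g]$, CH holds and $\bar N[\bar g]$ has size $\omega_1$ and is closed under $\omega$-sequences. So the quotient $\bar\bP_\alpha/\bar g$ below $\bar p$ is countably closed of size at most $\omega_1$, and the first factor of $\bL'$ absorbs it. Hence there is an $N$-generic $g\subseteq\bL$ extending $\bar g$ with
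\[
N[g]=N[\bar G][g'],
\]
where $\bar G\subseteq\bar\bP_\alpha$ is $N$-generic, extends $\bar g$ and contains $\bar p$, and $g'\subseteq\bL'$ is $N[\bar G]$-generic.

In $N[g]$, $\sigma[\bar G]$ is a directed subset of $\bP_\alpha/g$ of size $\omega_1$, so it has a lower bound. Let $G\subseteq\bP_\alpha$ be generic, extend $g$ and contain this bound. Then $p\in G$, and $\sigma$ lifts to $\bar N[\bar G]\to N_b[G]$. Let $C=\dot C^G$.

As $\bar N$ is closed under $\omega$-sequences, $\bar\gamma$ has cofinality $\omega_1$ in $N[G]$, and $\sigma$ is continuous at points of cofinality $\omega$. Also $\gamma'=\sup\sigma[\bar\gamma]<\gamma$. So there are unboundedly many $\tau<\bar\gamma$ such that $\sigma(\tau)$ is a limit point of $C_{\gamma'}$. By elementarity, the clubs $\bar C_\tau$ for these $\tau$ cohere, and their union $T$ threads $\bar C$.

Since $\bar\gamma$ has size $\omega_1$, we have $T\in N[g]$. Since $T$ is the unique thread and $\bL'$ is homogeneous, $T\in N[\bar G]$. So $T$ is the value under $\bar G$ of the name
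\[
\{(\check y,q): y<\bar\gamma,\ q\in\bar\bP_\alpha,\ q\text{ forces over $N$ that $y$ lies on a thread of }\sigma^{-1}(\dot C)\}.
\]
This name is ordinal definable in $V$ from elements of $\bar N$, so it belongs to $\bar N$. Thus $\bar C$ has a thread in $\bar N[\bar G]$, and $C$ has one in $N_b[G]$, a contradiction.
\end{proof}

\section{$\omega$-strongly measurable cardinals in HOD}\label{sec:osm}

A regular $\gamma$ is \emph{$\omega$-strongly measurable in} HOD if there is $\eta$ with $(2^\eta)^{\HOD}<\gamma$ such that $\{\tau<\gamma:\cf(\tau)=\omega\}$ has no ordinal definable partition into $\eta$ stationary sets.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $G\subseteq\bP$ be generic. By homogeneity, a set of ordinals in $\HOD^{N[G]}$ is definable over $N$ from ordinals, and so lies in $\HOD^V$. In particular $\HOD^{N[G]}$ has only countably many reals. Let $\gamma$ be regular and uncountable in $N[G]$. The models $N$ and $N[G]$ agree on which ordinals have cofinality $\omega$. By Theorem \ref{thm:summary}(3), no set in $\HOD^{N[G]}$ splits those below $\gamma$ into two stationary pieces. So $\eta=\omega$ works.
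\end{proof}

\part{Forcing choice over $N$}

\section{An iteration of collapses}

The method of this section is Woodin's \cite[Theorem 226]{Wo10}. Usuba \cite[Corollary 4.8]{Us20} showed that it needs only a L\"owenheim--Skolem property like ours. We give the proof because we need a particular first step.

Work in $N$. It satisfies $\DC$, because $V$ does and $N$ contains every $\omega$-sequence from any of its elements. Every set in $N$ is a surjective image of some $\zeta^\omega$.

The principle $\DC_\mu$ says that a tree of sequences of length ${<}\mu$ has a branch of length $\mu$ provided it has no maximal node and is closed under unions of chains of length ${<}\mu$. We use three standard facts of $\ZF$; see \cite[Chapter 8]{Je73} for these principles.
\begin{itemize}
\item If $\lambda$ is singular, then $\DC_{<\lambda}$ implies $\DC_\lambda$.
\item $\DC_\mu$ implies that $\mu^+$ is regular.
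\item If $\mu$ is regular and $\DC_{<\mu}$ holds, then ${<}\mu$-closed forcing preserves $\DC_{<\mu}$ and adds no ${<}\mu$-sequences of ground model sets.
\end{itemize}
Let $\Theta(B)$ be the least ordinal $\rho$ with $\rho\not\lesssim B$.

\begin{lemma}\label{lem:reg}
If $\eta$ reflects $A$, then no function maps $\eta^\omega$ cofinally into $\rho=\Theta(\eta^\omega)$. Hence there are arbitrarily large $b$ such that $N_b$ is as elementary in $N$ as we like and $N_b^A\subseteq N_b$.
\end{lemma}

\begin{proof}
Given such a function $f$, take a hull $X\lesssim\eta^\omega$ of a large $N_b$ with $\eta^\omega\cup\{f\}\subseteq X$. For each $x$, $X$ contains a map from $\eta^\omega$ onto $f(x)+1$, so $f(x)\subseteq X$. Thus $\rho\subseteq X$, which is impossible. For the second claim, take $b$ of cofinality $\rho$ in the appropriate club class.
\end{proof}

We define a full support iteration $\langle\bP_\alpha,\dot\bQ_\alpha\rangle$ and cardinals $\mu_\alpha$, writing $G_\alpha$ for the $\bP_\alpha$-generic. Let $\mu_0=\omega_1$, $\eta_0=\theta$ and $\bQ_0=\bL$. For $\alpha>0$:
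\begin{itemize}
\item $\mu_\alpha$ is the least regular cardinal of $N[G_\alpha]$ above all earlier $\mu_\beta$;
\item $\eta_\alpha$ is the least ordinal that reflects $\bP_\alpha\times\mu_\alpha$ in $N$;
\item $\bQ_\alpha=\Coll(\mu_\alpha,\eta_\alpha^\omega)$, the set of ${<}\mu_\alpha$-sequences from $\eta_\alpha^\omega$ in $N[G_\alpha]$.
\end{itemize}
In all cases $\bQ_\alpha$ wellorders $\eta_\alpha^\omega$; for $\alpha=0$ this uses $\cf(\theta)>\omega$.

Two routine properties hold as far as the iteration is defined. First, $\bP_\alpha/G_\beta$ is ${<}\mu_\beta$-directed closed in $N[G_\beta]$: at each coordinate, take the canonical name for the union. Second, $\bP_\alpha$ is homogeneous, in the sense that any two conditions have extensions with isomorphic cones (compare \cite{DF08}). Indeed, by recursion on the coordinates, pad the two conditions with the zero sequence until they have the same domain, and exchange them. This changes none of the models $N[G_\beta]$, and so none of the later posets. Neither argument makes any choices. By homogeneity, $\mu_\alpha$ does not depend on $G_\alpha$.

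\begin{lemma}\label{lem:dc}
For every $\alpha$, $\mu_\alpha$ exists and $N[G_\alpha]\models\DC_{<\mu_\alpha}$. Also $N[G_{\alpha+1}]\models\DC_{\mu_\alpha}$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. At a limit $\alpha$, put $\lambda=\sup_{\beta<\alpha}\mu_\beta$. The closure of the quotients gives $\DC_{<\lambda}$ in $N[G_\alpha]$. Either $\lambda$ is regular there and $\mu_\alpha=\lambda$, or $\DC_\lambda$ holds and $\mu_\alpha=\lambda^+$.

For the successor step, write $G=G_\alpha$, $\mu=\mu_\alpha$, $\eta=\eta_\alpha$ and $N[G_{\alpha+1}]=N[G][h]$. It suffices to prove $\DC_\mu$ in $N[G][h]$. Fix a tree $T$ as in $\DC_\mu$. Let $A=\bP_\alpha\times\mu$, or $A=\omega$ if $\alpha=0$. By Lemma \ref{lem:reg} there are a sufficiently elementary $N_b$ and $X\prec N_b$ with $\eta^\omega\subseteq X\lesssim\eta^\omega$ and $X^A\subseteq X$, containing $\bP_{\alpha+1}$ and a name for $T$. As $\bP_\alpha\lesssim\eta^\omega$, we have $\bP_\alpha\subseteq X$, and so $X[G]\prec N_b[G]$.

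We claim that $X[G]$ is closed under ${<}\mu$-sequences in $N[G]$. For $\alpha=0$ this is given. Otherwise let $\dot f$ name such a sequence. If $p$ forces $\dot f(j)=\tau$ for some $\tau\in X$, let $n(p,j)$ be the set of all names of least rank that $p$ forces to equal $\tau$. If not, let $n(p,j)=\emptyset$. Then $n$ maps $A$ into $X$, so $n\in X$. The sequence is definable from $n$ and $G$, which proves the claim.

It follows that $\bQ_\alpha\subseteq X[G]$, so $X[G][h]\prec N_b[G][h]$. Both $X[G]$ and $X[G][h]$ are wellorderable in $N[G][h]$. Given a ${<}\mu$-sequence from $X[G][h]$, we can therefore choose names in $X[G]$ for its terms. The sequence of names lies in $N[G]$, hence in $X[G]$. So $X[G][h]$ is closed under ${<}\mu$-sequences. Now build a branch of length $\mu$ through $T\cap X[G][h]$, using elementarity and the wellorder at successor steps and closure at limits.
\end{proof}

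\begin{proof}[Proof of Theorem \ref{thm:forcing}]
The statements about closure and distributivity follow from Lemma \ref{lem:dc}. As $\bP$ is an increasing union of complete set-sized subforcings, its forcing relation is definable and $N[G]=\bigcup_\alpha N[G_\alpha]$. Over $N[G_\alpha]$, the class $\bP/G_\alpha$ is ${<}\mu_\alpha$-closed. The principle $\DC_{<\mu_\alpha}$ applies to classes, by passing to a rank initial segment whose height has cofinality $\mu_\alpha$. So we can meet fewer than $\mu_\alpha$ dense open classes at once. The $\mu_\alpha$ are unbounded, so in $N[G]$ every ordinal has a powerset, and every definable function on an ordinal is a set. The $\eta_\alpha$ are unbounded too, so every set is wellorderable. Hence $N[G]\models\ZFC$.
\end{proof}

\part{Hulls of $N$}

\section{Preliminaries}

From now on we work in $V$ under the hypotheses of Theorem \ref{thm:main}.

A \emph{pair} is a least branch hod pair in the sense of \cite{St23}. We suppress strategies, so $\cQ|\rho$ denotes an initial segment together with its induced strategy. An \emph{iterate} is a countable iterate without drops. Extenders are Jensen-indexed, with $\lambda(E)=i_E(\crit(E))$, and \emph{normal} trees are $\lambda$-tight. A tree is \emph{above} $\alpha$ if all its critical points exceed $\alpha$. As in \cite{BLS26}, measurability and strength in hod mice are understood to be witnessed by extenders on the sequence. We use the following results.

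\begin{enumerate}
\item[(F1)] \emph{Comparison and Dodd--Jensen} \cite{St23}. Countably many mouse equivalent pairs have a common iterate. The map $\pi_{\cQ,\cX}$ to an iterate does not depend on the iteration, and no iterate of $\cQ$ is a proper initial segment of another. The iterates of $\cQ$ have a wellfounded direct limit $\pi_{\cQ,\infty}:\cQ\to\cM_\infty(\cQ)$.
\item[(F2)] \emph{Pullbacks} \cite{St23}. The pullback of a pair along an elementary map is a pair, and $\cQ$ is the pullback of $\cX$ along $\pi_{\cQ,\cX}$. If $\rho$ is inaccessible in $\cQ$, a tree on $\cQ|\rho$ follows the strategy of $\cQ|\rho$ exactly when, viewed as a tree on $\cQ$, it follows that of $\cQ$. We call it \emph{based on} $\cQ|\rho$.
\item[(F3)] \emph{Full normalization} \cite{SS22,Sc21}. Each iterate of $\cQ$ is reached by a unique normal tree by its strategy. A premouse that is an initial segment of two iterates of $\cQ$ receives the same strategy from both.
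\item[(F4)] \emph{Generic interpretability} \cite[\S11.1]{St23}. Let $\cK\models\ZFC^-$ be a pair, let $\rho$ lie below a Woodin cardinal of $\cK$, and let $g\subseteq\Coll(\omega,\rho)$ be $\cK$-generic. The restriction of the strategy of $\cK|\rho$ to $\HC^{\cK[g]}$ is definable over $\cK[g]$, uniformly in $\cK$, $\rho$ and $g$.
\item[(F5)] \emph{HOD analysis} \cite{St23,StMP,JSS}. $\HOD\cap V_\Theta$ is the universe of a hod premouse $\cH$. Its cutpoint Woodin cardinals are the non-limit Solovay cardinals, and for each of them, $\chi$, some pair has direct limit $\cH|\chi$. The Suslin cardinals are the cardinalities of the cutpoints of $\cH$.
\item[(F6)] \emph{$\infty$-Borel codes} \cite[Lemma 10.4 and the proof of Theorem 10.6]{BLS25}. If $b<\gamma<\xi$ and $\gamma$ is Woodin in $\cH$, then every ordinal definable subset of $b^\omega$ is defined by an infinitary propositional formula in $\cH|\gamma^{+\cH}$.
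\end{enumerate}

We also use Kunen's theorems that every countably complete filter on an ordinal below $\Theta$ extends to a countably complete ultrafilter, and that all such ultrafilters are ordinal definable.

Let $\chi$ be the least non-limit Solovay cardinal with infinitely many Solovay cardinals between $\delta$ and $\chi$. Fix a pair with direct limit $\cH|\chi$. Consider all pairs $\cS^+$ that are mouse equivalent to it and have $\delta\in\ran(\pi_{\cS^+,\infty})$. Let $\cF$ consist of the pairs $\cS$ obtained by cutting such an $\cS^+$ at the preimage of $\delta$. The set $\cF$ is ordinal definable and closed under iteration. Since $\delta$ is a cutpoint, countably many members of $\cF$ have a common iterate, and each has direct limit $\cH|\delta$.

For $\cS\in\cF$, let $Z_\cS=\ran(\pi_{\cS,\infty})$. For $y\in Z_\cS$, let $y_\cS$ be its preimage. When $\nu$ is an ordinal of $\cH$ in $Z_\cS$, we write $\cS|\nu$ for $\cS|\nu_\cS$. Every countable subset of $\cH|\delta$ is contained in $Z_\cX$ for some iterate $\cX$ of $\cS$. The map $\pi_{\cS,\infty}$ is continuous at a regular cardinal of $\cS$ exactly when that cardinal is not measurable in $\cS$. So a regular cardinal of $\cH|\delta$ is measurable there exactly when it has uncountable cofinality in $V$. For any sets $Z$ and $s$, put
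\[
Z[s]=\{f(a): f\in Z,\ a\in s^{<\omega}\}.
\]

``Strong'' means strong in $\cH|\delta$, or in the member of $\cF$ under discussion. Thus $\xi$ is the least inaccessible limit of strong cardinals. Let $\Str$ consist of $0$, the strong cardinals below $\xi$, and their limits below $\xi$. Let $\Str_\cS$ be its version in $\cS$.

The next lemma is background that \cite{BLS26} builds into its set-up. We check that it follows from Definition \ref{def:min}.

\begin{lemma}\label{lem:theta}
The cardinal $\theta$ is strong. Every strong cardinal, and hence $\xi$, is a limit of Woodin cardinals of $\cH$.
\end{lemma}

\begin{proof}
Let $\kappa\ge\theta$ be the largest Suslin cardinal below $\delta$. It is strong by a theorem of Woodin (see \cite[\S2]{GS26}), and $\kappa<\xi$ by (F5). If $\theta<\kappa$, let $B$ have Wadge rank $\theta$. Its complement is weakly homogeneously Suslin through measures on an ordinal below $\kappa$ \cite{MW08}. The Martin--Solovay tree for $B$ is built from countably many ultrapower maps. Each is ordinal definable, and is bounded below $\kappa$ because $\kappa$ is closed under ultrapowers. So the tree and $B$ lie in $N$, contradicting $\theta=\Theta^N$.

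Thus $\theta$ is strong. By (F5) it is Woodin or a limit of Woodin cardinals, and being measurable it is such a limit in either case. By strength, the Woodin cardinals are cofinal in $\delta$, and so in every strong cardinal.
\end{proof}

For a premouse $\cM\models\ZFC$ or a limit of such, of height $\lambda$, let
\[
C(\cM)=\bigcup_{b<\lambda}L_\lambda\big((\cM|b)^\omega\big),\qquad C_\lambda=C(\cH|\lambda).
\]
Thus $N=C_\xi$. Each element of $C(\cM)$ is definable in it from a bounded $\omega$-sequence of elements of $\cM$. The definition can be taken to be \emph{local}: it refers to a single set $L_c((\cM|b)^\omega)$, and so keeps its meaning when $\cM$ is lengthened. If $\cf(\lambda)>\omega$, then $C(\cM)$ is closed under $\omega$-sequences.

\begin{lemma}\label{lem:od}
Let $\lambda\le\xi$ be a limit of Woodin cardinals of $\cH$, and let $B$ be a subset of an element of $C_\lambda$. If $B$ is ordinal definable from finitely many elements of $C_\lambda$, then $B\in C_\lambda$. If $B$ is ordinal definable, then it has a local definition from one element of $\cH|\lambda$.
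\end{lemma}

\begin{proof}
For some $b<\lambda$, a canonical locally definable map sends $b^\omega$ onto a set containing the parameters and the members of $B$. The preimage of $B$ is a section of an ordinal definable subset of $b^\omega\times b^\omega$. Apply (F6).
\end{proof}

\section{Splitting normal trees}

\begin{lemma}\label{lem:split}
Let $\cX$ be an iterate of $\cQ\in\cF$ and let $\alpha\in\Str_\cX$. There is an iterate $\cQ'$ of $\cQ$ such that the normal tree from $\cQ$ to $\cX$ is a tree from $\cQ$ to $\cQ'$ whose extenders have $\lambda(E)\le\alpha$, followed by a normal tree on $\cQ'$ above $\alpha$. Moreover $\cQ'$ is the transitive collapse of $\ran(\pi_{\cQ,\cX})[\alpha]$, and $\pi_{\cQ',\cX}$ is the uncollapse.
\end{lemma}

We call $\cQ'$ the \emph{$\alpha$-part} of the iteration from $\cQ$ to $\cX$.

\begin{proof}
Suppose the tree uses $E$, where $\mu=\crit(E)\le\alpha<\lambda(E)$. Then $\mu$ is inaccessible in $\cX$, $\lambda(E)$ is a cardinal of $\cX$, and $\cX|\mu\prec\cX|\lambda(E)$. The interval $[\mu,\alpha]$ contains a strong cardinal $\kappa$ of $\cX$: this is clear unless $\alpha=\mu$ is a limit of strong cardinals, which the minimality of $\xi$ forbids. As $\kappa$ is strong in $\cX|\lambda(E)$, the strong cardinals of $\cX|\mu$ are cofinal in $\mu$. They are strong in $\cX|\lambda(E)$, hence past $\kappa$, hence in $\cX$. This again contradicts minimality.

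So each extender used has $\lambda(E)\le\alpha$ or $\crit(E)>\alpha$. Those of the first kind come first, and by normality those of the second kind are never applied to a model before the end $\cQ'$ of that initial part. The generators of $\pi_{\cQ,\cQ'}$ lie below $\alpha$, and $\pi_{\cQ',\cX}$ fixes them. This gives the last sentence.
\end{proof}

The next lemma is the standard fact about cutpoints.

\begin{lemma}\label{lem:cut}
Let $\rho>\alpha$ be inaccessible in $\cQ\in\cF$, and suppose no extender of $\cQ$ has $\alpha<\crit(E)<\rho<\lh(E)$. Let $\cX$ be an iterate of $\cQ$ by a normal tree above $\alpha$. Then some $\cX|\rho'$ is an iterate of $\cQ|\rho$, with iteration map $\pi_{\cQ,\cX}\restriction(\cQ|\rho)$. If $\rho$ is not measurable in $\cQ$, then $\rho'=\pi_{\cQ,\cX}(\rho)$.
\end{lemma}

\begin{proof}
Take the longest initial part of the tree that is based on $\cQ|\rho$. Its last branch does not drop; let $\rho'$ be the image of $\rho$. By induction, no later model has an extender with $\alpha<\crit(E)<\rho'<\lh(E)$. So all later critical points are at least $\rho'$. The last sentence follows by continuity at $\rho$.
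\end{proof}

The hypothesis holds when $\rho$ is the least strong cardinal above $\alpha$, since the critical point of such an $E$ would be strong. For other $\rho$ it can be arranged.

\begin{lemma}\label{lem:cutoff}
Let $\rho>\alpha$ be inaccessible in $\cQ\in\cF$. There is an iterate $\cQ^*$ such that $\pi_{\cQ,\cQ^*}$ is the identity on $\alpha+1$, $\cQ^*|\rho=\cQ|\rho$, $\rho$ is inaccessible in $\cQ^*$, and no total extender of $\cQ^*$ has $\alpha<\crit(E)\le\rho<\lh(E)$.
\end{lemma}

\begin{proof}
Among the iterates with the first three properties, choose $\cQ^*$ minimizing $\pi_{\cQ^*,\infty}(\rho)$. An offending $E$ has $i_E(\rho)>\rho$, so $\Ult(\cQ^*,E)$ would give a smaller value.
\end{proof}

\section{Iteration sets and the uniqueness of realizations}

Let $\lambda<\nu<\xi$, with $\lambda$ strong and $\nu$ inaccessible in $\cH$. An \emph{iteration set at $(\lambda,\nu)$} is a set $t=Z_\cS\cap\cH|\nu$, where $\cS\in\cF$ and $\lambda,\nu\in Z_\cS$. We call $\cS$ a \emph{certificate} for $t$. The pair $\cS|\nu$ depends only on $t$. Indeed, its premouse is the collapse of $t$, and two certificates map it into a common iterate in the same way, so (F2) applies.

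\begin{theorem}\label{thm:unique}
Let $\cS_1,\cS_2$ be certificates for $t$. Let $\cW_1,\cW_2$ be their iterates by one normal tree $\cU$ on $\cS_1|\nu=\cS_2|\nu$. Then $\pi_{\cW_1,\infty}$ and $\pi_{\cW_2,\infty}$ agree on $\cW_1|\lambda=\cW_2|\lambda$.
\end{theorem}

\begin{proof}
Let $\pi:\cS_j|\nu\to\cW=\cW_j|\nu$ be the map of $\cU$. The two direct limit maps agree on $\ran(\pi)$. Since $\lambda$ is strong, the sets $\Str_{\cW_j}$ agree up to its preimage. We show by induction on their common elements $\alpha$ that the two maps agree on $\cW|\alpha$. Only the step from $\alpha$ to the next strong cardinal $\kappa$ needs proof.

Let $\cM_j$ be the $\alpha$-part of the iteration from $\cS_j$ to $\cW_j$. By Lemma \ref{lem:split}, $\pow(\alpha)^\cW\subseteq\ran(\pi)[\alpha]$, so the two maps agree on $\pow(\alpha)^\cW$. Put $n=\nu_{\cM_j}$ and $m=\nu_{\cW_j}$. Obtain $\cM_j^*$ from $\cM_j$, $\alpha$ and $n$ by Lemma \ref{lem:cutoff}. Apply the part of $\cU$ above $\alpha$ to $\cM_j^*$, and call the result $\cW_j^*$. Thus
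\[
\cM_j^*|n=\cM_j|n,\qquad \cW_j^*|m=\cW_j|m .
\]
Let $\cX$ be a common iterate of all these pairs. They have the same $\pow(\alpha)$, and their maps into $\cX$ agree on it. Let $\varphi$ be the image of $\alpha$ in $\cX$, and let $F$ be the (long) extender of length $\varphi$ derived from this common map. For each of these pairs $\cQ$, the $\varphi$-part $\cQ'$ of the iteration from $\cQ$ to $\cX$ is $\Ult(\cQ,F)$. Write $i$ for the ultrapower maps.

\begin{claim}
The pair $\cW_j'|i(m)$ is an iterate of the pair $\cM_j'|i(n)$.
\end{claim}

\begin{proof}
Drop the index $j$. As $n$ and $m$ are inaccessible and above $\alpha$,
\[
(\cM^*)'|i(n)=\cM'|i(n),\qquad (\cW^*)'|i(m)=\cW'|i(m).
\]
By (F3) these are equalities of pairs, so we may work with the starred pairs. Now $(\cW^*)'$ is an iterate of $\cM^*$. The $\varphi$-part of that iteration is $(\cM^*)'$, by its description as a hull. So $(\cW^*)'$ is an iterate of $(\cM^*)'$ above $\varphi$, and the iteration map sends $i(n)$ to $i(m)$. By the choice of $\cM^*$, Lemma \ref{lem:cut} applies with $\rho=i(n)$, which is not measurable in $(\cM^*)'$.
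\end{proof}

Both $\cM_1'|i(n)$ and $\cM_2'|i(n)$ are the collapse of the set $\pi_{\cS_j,\cX}[\cS_j|\nu]\,[\varphi]$, which does not depend on $j$. By (F2) they are the same pair. The premice $\cW_j'|i(m)=\Ult(\cW,F)$ are equal, so by the Claim and (F3) they too are the same pair.

Finally, $\cX$ is an iterate of $\cW_j'$ above $\varphi$, and $i(\kappa)$ is the least strong cardinal of $\cW_j'$ above $\varphi$. By Lemma \ref{lem:cut}, $\pi_{\cW_j',\cX}$ restricts to an iteration map from $\cW_j'|i(\kappa)$ to an initial segment of $\cX$. By (F1), this map is the same for $j=1,2$. Composing with $i$ and $\pi_{\cX,\infty}$ completes the step.
\end{proof}

\section{Reflection I: hulls that are images of the reals}

Let $\cQ\models\ZFC$ be a pair, let $l$ be measurable in $\cQ$, and let $x\in(\cQ|l)^\omega$. Define
\[
\tp(\cQ,l,x)=\{\phi: C(\pi_{\cQ,\infty}(\cQ|l))\models\phi(\pi_{\cQ,\infty}\circ x)\}.
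\]
An inaccessible $n$ of $\cQ$ is \emph{local for $l$ in $\cQ$} if $l$ is measurable in $\cQ|n$ and $\tp(\cQ|n,l,x)=\tp(\cQ,l,x)$ for all $x\in(\cQ|l)^\omega$.

\begin{lemma}\label{lem:express}
Let $\cK\models\ZFC^-$ be a pair and let $d$ be inaccessible in $\cK$. Suppose $\cK$ has $\omega$ Woodin cardinals above $d$, with supremum $w$, and that $w^{+}$ exists in $\cK$. Let $g$ be $\cK$-generic for a poset in $\cK|d$. Then the statements
\[
\text{``}\phi\in\tp(\cK|d,l,x)\text{''}\ \ (x\in\cK[g])\qquad\text{and}\qquad\text{``$n$ is local for $l$ in $\cK|d$''}
\]
are expressed over $\cK[g]$ by formulas that do not depend on $\cK$ or $g$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the strategy of $\cK|d$. The direct limits in question are computed from $\HC$ and $\Sigma$. So are their $\omega$-sequences, since each is the image of an $\omega$-sequence from an iterate. Hence both statements are absolute to transitive models of $\ZFC^-$ having $\HC^V$ and $\Sigma$ as elements.

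In $V^{\Coll(\omega,\bR)}$, carry out the usual $\bR$-genericity iteration of $\cK$ above $d$, using the first $\omega$ Woodin cardinals. Its limit $\cK^*$ embeds into $\cM_\infty(\cK)$, so is wellfounded. There is a $\cK^*[g]$-generic $G\subseteq\Coll(\omega,{<}w^*)$, where $w^*$ is the image of $w$, whose symmetric reals are $\bR^V$. By (F4), $\Sigma$ is the value of a canonical symmetric name. So each statement holds exactly when the collapse forces it, over $\cK^*[g]$, of the symmetric reals and this name. As $\cK[g]\to\cK^*[g]$ is elementary, we may replace $\cK^*[g]$ by $\cK[g]$.
\end{proof}

\begin{lemma}\label{lem:local}
For each strong $\lambda<\xi$ there is an $\cH$-inaccessible $\nu\in(\lambda,\xi)$ such that $\nu_\cS$ is local for $\lambda_\cS$ in every $\cS\in\cF$ with $\lambda,\nu\in Z_\cS$.
\end{lemma}

We call such a $\nu$ \emph{good for $\lambda$}.

\begin{proof}
By Lemma \ref{lem:express}, locality in $\cS$ is a first order property of $\cS^+$. Any two of the pairs $\cS^+$ have a common iterate. So it suffices to find one $\cS\in\cF$ and one $n<\xi_\cS$ that is local for $l=\lambda_\cS$.

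Fix $\cS$ with $\lambda\in Z_\cS$, and let $\gamma>l$ be Woodin in $\cS$. Let $d$ be the height of $\cS$. Let $\cK=\cS^+|w^{++}$, where $w$ is the supremum of the first $\omega$ Woodin cardinals above $d$. Since $d$ is Mahlo in $\cS^+$, there is in $\cS^+$ an elementary map
\[
k:\bar\cK\to\cK\quad\text{with}\quad\crit(k)=n\in(\gamma,d)\text{ inaccessible},\quad k(n)=d.
\]
Give $\bar\cK$ the pullback strategy. Copying a tree on $\cS|n$ by $k$ just views it as a tree on $\cS$. So by (F2), $\bar\cK$ is a pair and $\bar\cK|n=\cS|n$ as pairs.

We claim that $n$ is local for $l$ in $\cS$. Let $x\in(\cS|l)^\omega$. Iterate $\cS^+$ between $l$ and $\gamma$ to make $x$ generic for the extender algebra at the image of $\gamma$. This changes neither $\tp(\cS,l,x)$ nor $\tp(\cS|n,l,x)$, and it moves $k$ to a map with the same properties. So we may assume that $x\in\cS[g]$ for such a generic $g$. Then $k$ extends to $\bar\cK[g]\to\cK[g]$ and fixes $l$ and $x$. Applying Lemma \ref{lem:express} to $(\bar\cK,n)$ and to $(\cK,d)$ gives $\tp(\cS|n,l,x)=\tp(\cS,l,x)$.

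It remains to get $n$ below $\xi$. Take an extender $E$ of $\cS$ with $l<\crit(E)<\xi_\cS$ and $\lh(E)>n$. Passing to $\Ult(\cS,E)$ changes neither the pair $\cS|n$ nor the direct limit map on $\cS|l\cup\{l\}$. So $n$ is still local for $l$, and $n\le\lambda(E)<i_E(\xi_\cS)$.
\end{proof}

\begin{theorem}\label{thm:hull}
Let $\nu$ be good for $\lambda$. There is an ordinal definable assignment $t\mapsto e_t$, defined on the iteration sets at $(\lambda,\nu)$, such that $e_t$ is a function on $\bR$ whose range $X_t$ satisfies:
\begin{enumerate}
\item $t\cap\cH|\lambda\subseteq X_t\prec C_\lambda$ and $X_t^\omega\subseteq X_t$;
\item the transitive collapse of $X_t$ is $C_\beta$, for some limit $\beta\le\lambda$ of Woodin cardinals of $\cH$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cS$ be a certificate for $t$. Apply Lemma \ref{lem:cutoff} with $\alpha=0$ and $\rho=\nu_\cS$. By Lemma \ref{lem:cut}, $\pi_{\cS|\nu,\infty}$ is the restriction of $\pi_{\cS^*,\infty}$. So it sends $\cS|\lambda$ to some $\cH|\beta$, where $\beta$ is measurable and a limit of Woodin cardinals in $\cH$. In particular $\cf(\beta)>\omega$.

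Let $\cW$ range over the iterates of $\cS$ by trees based on $\cS|\nu$. Each is the ultrapower of $\cS$ by the extender of the map $\cS|\nu\to\cW|\nu$. Hence they form a copy of the directed system of $\cS|\nu$, and
\[
\sigma(\pi_{\cW|\nu,\infty}(y))=\pi_{\cW,\infty}(y)\qquad(y\in\cW|\lambda)
\]
defines an elementary map $\sigma:\cH|\beta\to\cH|\lambda$. By Theorem \ref{thm:unique}, $\sigma$ depends only on $t$.

Each $z\in(\cH|\beta)^\omega$ is $\pi_{\cW|\nu,\infty}\circ x$ for some $\cW$ and $x$. Since $\nu$ is good, $z$ satisfies the same formulas in $C_\beta$ as $\sigma\circ z=\pi_{\cW,\infty}\circ x$ does in $C_\lambda$. Every element of $C_\beta$ is definable from such a $z$. So $\sigma$ extends uniquely to an elementary map $C_\beta\to C_\lambda$ with $\sigma(z)=\sigma\circ z$. Let $X_t$ be its range, which is closed under $\omega$-sequences because $C_\beta$ is.

If $r$ codes a tree on $\cS|\nu$ leading to $\cW|\nu$, a sequence $x\in(\cW|\lambda)^\omega$ and a formula, let $e_t(r)$ be the element of $C_\lambda$ that the formula defines from $\pi_{\cW,\infty}\circ x$. If there is no such element, let $e_t(r)=\emptyset$. This depends only on $t$ and $r$.
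\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:summary}(1)]
Take $\lambda$ strong with $N_b\in C_\lambda$. Choose $t$ containing the terms of a sequence from which $N_b$ and $a$ are definable, and let $X=X_t\cap N_b$. By Lemma \ref{lem:od}, $e_t\in N$. The collapse of $X$ is $\sigma^{-1}(N_b)$, which contains every subset of any of its elements that lies in $C_\beta$. Now apply Lemma \ref{lem:od} to $\beta$.
\end{proof}

\section{Reflection II: closed hulls}

\begin{theorem}\label{thm:closed}
Let $\eta\in\Str$ have uncountable cofinality. Then in $N$, $\eta$ reflects $\omega$. It also reflects any $A\lesssim\eta^\omega$ such that, in $N$,
\begin{enumerate}
\item[(a)] no function maps $A$ cofinally into $\eta$, and
\item[(b)] $\pow(A\times c^\omega)\lesssim\eta^\omega$ for all $c<\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $b$ and $a\in N_b$. Take $b'>b$ such that $N_{b'}$ contains $A$ and surjections witnessing (b). Take a strong $\lambda_0$ with $N_{b'}\in C_{\lambda_0}$. For $i<\eta$, let $\nu_i$ be the least ordinal good for $\lambda_i$, and for $i>0$ let $\lambda_i$ be the least strong cardinal above all earlier $\nu_j$. These sequences lie in $\cH$, so they are bounded by an $\cH$-inaccessible $\nu^*<\xi$.

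Let $\Phi_i$ be the assignment $t\mapsto e_t$ at $(\lambda_i,\nu_i)$. By Lemma \ref{lem:od}, it has a local definition from a least $c_i\in\cH|\lambda_{i+1}$. Choose $\cS\in\cF$ such that $Z=Z_\cS$ contains $\eta$, $\nu^*$, the sequence $\langle(\lambda_i,\nu_i,c_i):i<\eta\rangle$, and the terms of a sequence in $(\cH|\lambda_0)^\omega$ from which $N_b$, $N_{b'}$, $a$ and $A$ are locally definable.

Call a countable $s\subseteq\eta$ \emph{$i$-suitable} if $i\in s$ and $t=Z[s]\cap\cH|\nu_i$ is an iteration set at $(\lambda_i,\nu_i)$. In that case put
\[
E_i(s,r)=e_t(r),\qquad X_{i,s}=X_t\prec C_{\lambda_i}.
\]
Every countable subset of $\eta$ is contained in an $i$-suitable set. To see this, take an iterate $\cX$ of $\cS$ such that $s=Z_\cX\cap\eta$ contains the given set and $i$. If $\cQ$ is the $\eta_\cX$-part of the iteration, then $Z_\cQ=Z[s]$ by Lemma \ref{lem:split}.

\begin{claim}
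If $s$ is $i$-suitable and $j\in s\cap i$, then $E_j\in X_{i,s}$.
\end{claim}

\begin{proof}
Let $u=Z[\{j\}]\cap\cH|\nu_j$. Since $\nu_j$ is inaccessible and above $\eta$, we have $Z[s']\cap\cH|\nu_j=u[s']$ for every $s'\subseteq\eta$ containing $j$. So $E_j$ is definable from $u$, $j$, $\eta$ and $\Phi_j$. Now $u\cup\{j,\eta,c_j\}$ is a countable subset of $Z[s]\cap\cH|\lambda_i$, and $X_{i,s}$ is closed under $\omega$-sequences. So all these parameters lie in $X_{i,s}$.
\end{proof}

Suppose $j<i$, $s'$ is $j$-suitable, $s$ is $i$-suitable and $s'\subseteq s$. Then $X_{i,s}$ contains $E_j$, $s'$ and every real, so $X_{j,s'}\subseteq X_{i,s}$. Hence the sets $X_{i,s}$ are countably directed under inclusion, and the sets $\ran(E_i)$ increase with $i$. Let $Y$ be their union, and let $X=Y\cap N_b$.

The sequence $\langle E_i:i<\eta\rangle$ is ordinal definable from $Z\cap\cH|\nu^*$, so it belongs to $N$ by Lemma \ref{lem:od}. Thus $X\in N$, and $X\lesssim\eta^\omega$ there. Each $X_{i,s}\cap N_b$ is elementary in $N_b$, so $X\prec N_b$. Also $\eta^\omega\cup\{a\}\subseteq Y$ and $Y^\omega\subseteq Y$. So $\eta$ reflects $\omega$.

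Finally, assume (a) and (b), and let $f:A\to X$ belong to $N_b$. By (a) there are $j,c<\eta$ such that each value of $f$ is $E_j(s,r)$ for some $s\subseteq c$ and $r\in\bR$. Let
\[
B=\{(x,s,r): x\in A,\ s\subseteq c,\ E_j(s,r)=f(x)\}.
\]
By (b) and elementarity, any $X_{i,s}$ containing $c$ contains a function on $\eta^\omega$ with $B$ in its range. As $\eta^\omega\subseteq Y$, directedness gives $B\in Y$. Since $f$ is definable from $B$ and $E_j$, it lies in $Y\cap N_b=X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:summary}(2)]
By Lemma \ref{lem:theta} and Theorem \ref{thm:closed}, $\theta$ reflects $\omega$. Given $A$, take a strong $\zeta_0<\xi$ with $A\lesssim\zeta_0^\omega$. As $\zeta_0$ reflects $\omega$, Lemma \ref{lem:reg} shows that $A$ has no cofinal map into $\rho=\Theta(\zeta_0^\omega)$ in $N$. For $0<i<\rho$, let $\zeta_i$ be the least strong cardinal above the earlier ones such that, in $N$, $\pow(\zeta_j^\omega)\lesssim\zeta_i^\omega$ for all $j<i$. This sequence lies in $\cH$, so $\eta=\sup_{i<\rho}\zeta_i$ is below $\xi$. It satisfies the hypotheses of Theorem \ref{thm:closed} for $A$.
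\end{proof}

\section{The $\omega$-club filter}

\begin{proof}[Proof of Theorem \ref{thm:summary}(3)]
The ordinal $\gamma$ is regular in $\cH$ and has uncountable cofinality in $V$, so it is measurable in $\cH$. Let $U$ be the normal measure of the first total extender of $\cH$ on $\gamma$. Take $\cS\in\cF$ with $\gamma,A\in Z_\cS$, and let $t=Z_\cS\cap\cH|\gamma^+$. (Successors are computed in $\cH$.) Then $t$ is cofinal in $\gamma^+$. For infinite $\mu<\gamma$ and $\tau<\gamma$, put
\[
\Gamma(\mu,\tau)=\{B\cap\tau: B\in t[\mu],\ B\subseteq\gamma\}.
\]

\begin{claim}
For each $\mu$, the set of $\tau<\gamma$ such that $\Gamma(\mu,\tau)$ belongs to $\cH$ and has size at most $\mu^+$ there has a least strict upper bound $h(\mu)<\gamma$.
\end{claim}

\begin{proof}
Otherwise every $\tau<\gamma$ is in this set, by restriction. Take a countably complete ultrafilter on $\gamma$ containing the tails. The rank of $\Gamma(\mu,\tau)$ in the wellorder of $\cH$, as a function of $\tau$, represents an ordinal in the ultrapower. This ordinal determines $\langle\Gamma(\mu,\tau):\tau<\gamma\rangle$, since later terms determine earlier ones. So by Kunen's theorem the sequence lies in $\cH$. There it is a tree of height $\gamma$ with levels of size at most $\mu^+$, so it has at most $\mu^+$ cofinal branches in $\cH$. Every member of $t\cap\pow(\gamma)$ is such a branch. This contradicts the cofinality of $t$ in $\gamma^+$.
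\end{proof}

By Lemma \ref{lem:od}, $h\in N$. Let $D\in N$ be the club of infinite limit $\tau<\gamma$ that are closed under $h$ and satisfy $t[\tau]\cap\gamma=\tau$. Fix $\tau\in D$ of cofinality $\omega$. We show that $\tau\in A$ if and only if $A\in U$.

Take an iterate $\cX$ of $\cS$ such that $Z_\cX$ contains $\tau$ and is cofinal in it. Then $\bar\tau=\tau_\cX$ is not measurable in $\cX$. With $\pi=\pi_{\cS,\cX}$, we have
\begin{equation}\label{eq:hull}
\ran(\pi)[\bar\tau]\cap\gamma_\cX=\bar\tau.\tag{$*$}
\end{equation}
Follow the main branch of the normal tree from $\cS$ to $\cX$ for as long as its extenders have $\lambda(E)\le\bar\tau$. Let $\cM$ be the model reached, and let $i:\cM\to\cX$ be the rest of the branch embedding. Then $\ran(i)\subseteq\ran(\pi)[\bar\tau]$, so $\bar\tau\notin\ran(i)$. Hence the next extender $E$ on the branch has
\[
\mu=\crit(E)\le\bar\tau<\lambda(E).
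\]
By \eqref{eq:hull}, $i(\mu)\ge\gamma_\cX$. As $\mu<\gamma_\cX$, it follows that $i(\mu)=\gamma_\cX$. Note that $\cM$ is generated by $\mu$ and the image of $\cS$.

\emph{We have $\mu=\bar\tau$.} Suppose $\mu<\bar\tau$. By \eqref{eq:hull}, $\bar\tau$ is closed under $i(f)$ for each $f:\mu^{<\omega}\to\mu$ in $\cM$. So $E\restriction\bar\tau$ is a whole proper initial segment of $E$, and it belongs to $\cX$ by the initial segment condition. Thus $\cX$ contains the function $k(B)=i(B)\cap\bar\tau$ on $\pow(\mu)^\cX=\pow(\mu)^\cM$. For each $f:\gamma_\cS^{<\omega}\to\pow(\gamma_\cS)$ in $\cS$, $\cX$ satisfies
\[
\forall a\in\mu^{<\omega}\quad k(\pi(f)(a)\cap\mu)=\pi(f)(a)\cap\bar\tau .
\]
Moreover, any $\mu$ many subsets of $\mu$ listed in $\cX$ have the form $\pi(f)(a)\cap\mu$ for a single $f$. Apply $\pi_{\cX,\infty}$, which is continuous at $\mu^+$, and let $\mu'=\pi_{\cX,\infty}(\mu)$. We find that the range of $\pi_{\cX,\infty}(k)$ is $\Gamma(\mu',\tau)$. So $h(\mu')>\tau$ although $\mu'<\tau$, a contradiction.

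\emph{The normal measure of $E$ is $i^{-1}(U_\cX)$.} In the model from which it is taken, $E$ is the first extender on $\bar\tau$ measuring $\pow(\bar\tau)^\cX$, since an earlier one would be on the sequence of $\cX$. Pull $E$ back along the branch leading to that model for as long as the critical points exceed $\bar\tau$. This preserves its normal measure and the property of being first. We arrive either at $\cM$, which proves the assertion, or at an ultrapower by some $E'$ with $\crit(E')\le\bar\tau<\lambda(E')$. In the second case $\bar\tau\notin\ran(i_{E'})$, so the preimage of $E$ is not the top extender of this ultrapower. Its normal measure therefore belongs to the ultrapower, below $\lambda(E')$, and so to $\cX$. This is impossible, as $\bar\tau$ is not measurable in $\cX$.

Consequently
\[
\tau\in A\iff\bar\tau\in A_\cX\iff i^{-1}(A_\cX)\in i^{-1}(U_\cX)\iff A\in U.\qedhere
\]
\end{proof}

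This completes the proof of Theorem \ref{thm:summary}, and with it the proof of Theorem \ref{thm:main}.

\end{document}
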